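# A Short Proof of the Approximation Hardness of Resource Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In precedence-constrained resource scheduling, $n$ partially ordered jobs share a limited resource, and the makespan is to be minimized. Das and Sun showed that, for some constant $\alpha>0$, the problem has no polynomial-time $o((\log t_{\max})^\alpha)$-approximation unless P = NP, where $t_{\max}$ is the length of the longest job. They also excluded an $o((\log n)^\alpha)$-approximation unless NP has quasi-polynomial-time algorithms. Their proof imports its gap from loading time scheduling, whose hardness rests on that of binary shortest common supersequence.

We prove both theorems by one short reduction. The only result we assume is the textbook hardness of approximating bounded-degree vertex cover. The main new ingredient is a gadget that encodes an arbitrarily large alphabet with a bounded number of job lengths, at the price of a few wildcards.

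## 1 Introduction

Scheduling under both precedence and resource constraints goes back to Garey and Graham [7]. With one resource, the makespan can be approximated within $O(\log n)$ [2] and within $O(\log t_{\max})$ [6]. Das and Sun [5, 6] showed that a fixed power of these logarithms is unavoidable.

Their argument is the last link in a long sequence of reductions. It begins with the APX-hardness of shortest common supersequence (SCS) over a binary alphabet [4]. Bhatia, Khuller and Naor [3] amplify this to a gap $\rho^\alpha$ for loading time scheduling on $\rho$ machines. Das and Sun cite that theorem and preprocess its instances in two stages. They then replace nodes by chains of jobs, and recover a solution by repeatedly rearranging a schedule.

**This paper.** We replace the whole sequence, including the cited parts, by five short lemmas. No hardness result for supersequences or loading times is assumed. The preprocessing disappears, and we read a word directly off a schedule instead of rearranging it.

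**Problem definition.** There is one resource with budget $R$, and a partially ordered set of $n$ jobs. Each job has a nonnegative integer length and a requirement of at most $R$. Numbers are written in binary. A schedule runs each job without interruption, after its predecessors have finished, and keeps the total requirement of the running jobs at most $R$. Its makespan is the last completion time.

As in [6], jobs of length $0$ are allowed. Such a job can be executed at time $t$ if it fits in the budget together with the jobs that start before $t$ and end after $t$. Several can be executed one after another at the same instant. Remark 3.6 treats strictly positive lengths. Logarithms are to base $2$.

**Our contribution.** We give new proofs of the two hardness theorems of [6], with a common constant $\alpha>0$.

**Theorem 1.1.** *Unless $\mathrm P=\mathrm{NP}$, precedence-constrained scheduling with one resource has no polynomial-time $o((\log t_{\max})^\alpha)$-approximation.*

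**Theorem 1.2.** *Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(x^{O(\log\log x)})$, where $x$ is the input length, the same problem has no polynomial-time $o((\log n)^\alpha)$-approximation.*

Theorem 1.2 is slightly stronger than the version stated in [6], which has $2^{\operatorname{polylog}x}$ in place of $x^{O(\log\log x)}$. We do not revisit the online results of [6] or its implication for approximating SCS.

### 1.1 Technical Overview

**Letters as resource levels.** In [6], each letter of a supersequence problem receives its own job length. The alphabet therefore has at most $\log t_{\max}$ letters, and hardness over a small alphabet is needed. We instead give each letter its own *resource level*, and let every letter use all the lengths $2,4,\dots,2^h$.

Gadgets for the same letter run in parallel for free. Among $p\le h$ distinct letters, we charge the $j$-th smallest for its jobs of length $2^j$. These charges fall on disjoint time slots. A scheduler can still serve all letters together, but it pays about $h$ times the price of one letter. We record such a step as a *wildcard*.

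**Creating and amplifying the gap.** It remains to find a supersequence problem that stays hard when a few wildcards are allowed. Since the alphabet may now be large, we simply use the vertices of a vertex cover instance as letters. This gives a gap $1+\varepsilon$. A $k$-fold product raises it to $(1+\varepsilon)^k$ and requires only $h=2^{O(k)}$. The gap is thus a fixed power of $h=\log t_{\max}$.

### 1.2 Related Work

**Scheduling.** Chains of alternating skinny and fat jobs, and their use to simulate a labeled DAG, come from Das and Sun [5, 6]. Augustine, Banerjee and Irani [2] had used similar instances to separate the optimum from the area and critical-path bounds. Our addition is to bundle chains of all lengths and let the requirements carry the label. With an unbounded number of machines, related hardness results hold for job shops [10] and for unique-machine precedence scheduling [8].

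**Supersequences.** Reductions from vertex cover to SCS go back to Maier [11]. Gap amplification by products is due to Jiang and Li [9], and the DAG product below is essentially that of Bhatia, Khuller and Naor [3]. We analyze it afresh in the presence of wildcards. The bracket count in Lemma 2.3 is a standard discrete form of Riesz's rising sun argument.

## 2 Wildcards: a Toolbox for Labeled DAGs

A *word* is a finite sequence of letters and wildcards $*$. Wildcards do not count as letters. A *labeled DAG* is a nonempty DAG with a letter on each node, and $|D|$ denotes its number of nodes. A word without wildcards is also regarded as a labeled path.

An *embedding* of $D$ in a word $z$ maps each node to a position of $z$ holding either the node's label or a wildcard, so that every edge points strictly to the right. Incomparable nodes may share a position.

For reals $\ell,m>0$, call $D$ **$(\ell,m)$-hard** if every word in which it embeds has at least $\ell$ letters or at least $m$ wildcards. Call $D$ **$L$-easy** if it embeds in a word of length at most $L$ without wildcards.

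The first lemma serves both the product and the reduction to scheduling.

**Lemma 2.1 (Thinning).** *Let $D$ be $(\ell,m)$-hard, let $z$ be a word, and let $\ell',m'>0$. Suppose each node $v$ has an interval $I_v$ of positions of $z$ such that*

- *$I_u$ lies entirely before $I_v$ for every edge $(u,v)$, and*
- *$I_v$ contains at least $\ell'$ copies of the label of $v$, or at least $m'$ wildcards.*

*Then $z$ has at least $\ell\ell'$ letters or at least $mm'$ wildcards.*

*Proof.* Keep every $\lceil\ell'\rceil$-th occurrence of each letter and every $\lceil m'\rceil$-th wildcard, and delete the rest. Each $I_v$ retains the label of $v$ or a wildcard, so $D$ embeds in what is left. Hence at least $\ell$ letters or at least $m$ wildcards were kept. ∎

The *product* $D\times D'$ replaces each node $v$ of $D$ by a copy of $D'$. If $v$ has label $a$, each label $b$ in its copy becomes $(a,b)$. For each edge $(u,v)$ of $D$, we add edges from all nodes of the copy at $u$ to all nodes of the copy at $v$.

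**Lemma 2.2 (Product).** *If $D$ is $L$-easy and $D'$ is $L'$-easy, then $D\times D'$ is $LL'$-easy. If $D$ is $(\ell,m)$-hard and $D'$ is $(\ell',m')$-hard, then $D\times D'$ is $(\ell\ell',mm')$-hard.*

*Proof.* If $D$ embeds in $a_1a_2\cdots$ and $D'$ embeds in $b_1b_2\cdots$, list the letters $(a_i,b_j)$ in lexicographic order of $(i,j)$. The product embeds in this word, which proves the first claim.

For the second, embed $D\times D'$ in a word $z$. Let $I_v$ be the smallest interval containing the image of the copy at $v$, and let $a$ be the label of $v$. That copy uses only wildcards and letters $(a,\cdot)$. By the hardness of $D'$, the interval $I_v$ has at least $\ell'$ such letters or at least $m'$ wildcards. Drop the second coordinate of every letter of $z$ and apply Lemma 2.1. ∎

For a word $B$ of distinct letters and a letter $u$ of $B$, let $B\langle u\rangle$ be $B$ with $u$ replaced by $uu$.

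**Lemma 2.3 (Doubling).** *Let $y$ be obtained by inserting $m$ wildcards into $B$. Then $B\langle u\rangle$ embeds in $y$ for at most $2m$ letters $u$.*

*Proof.* Write $B=1\,2\cdots p$, and call the position of a letter in $y$ its *home*. In an embedding of $B\langle u\rangle$, the second $u$ lands to the right of its home, or the first $u$ lands to the left of it. By symmetry, it suffices to show that the former is possible for at most $m$ letters $u$.

Take the largest $v\ge u$ such that the second $u$ and all of $u+1,\dots,v$ land to the right of their homes. They occupy $v-u+1$ wildcards. If $v<p$, then $v+1$ lands at or before its home, so these wildcards precede that home. Consider the stretch of $y$ from the home of $u$ until just before the home of $v+1$, or until the end if $v=p$. It has $v-u+1$ letters and at least as many wildcards.

Read letters as opening brackets and wildcards as closing brackets, and match them in the usual way. The stretch just found shows that $u$ is matched. At most $m$ opening brackets are matched. ∎

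## 3 Hardness of Approximation with a Single Resource

We first build a labeled DAG with a constant gap. We then turn its powers into scheduling instances.

### 3.1 Revisiting Vertex Cover

Let $\tau$ denote the least number of vertices meeting every edge of a graph or hypergraph. We assume the following standard consequence of the PCP theorem.

**Theorem 3.1** ([1, 12]; see [13, Chapter 29]). *There are constants $\Delta$ and $\gamma_0>0$ for which the following is NP-hard: given a graph $G$ of maximum degree at most $\Delta$ and an integer $0\le\kappa\le|V(G)|$, distinguish $\tau(G)\le\kappa$ from $\tau(G)\ge\kappa+\gamma_0|V(G)|$.*

Color $G$ greedily with $c=\Delta+1$ colors. Extend each edge by one new private vertex of each color that it misses. This gives a hypergraph $H$ with color classes $V_1,\dots,V_c$, in which every edge has exactly one vertex in each class. It has $N\le c^2|V(G)|$ vertices. Also $\tau(H)=\tau(G)$, since a private vertex in a cover can be exchanged for an endpoint of its edge. With $\gamma=\gamma_0/c^2$, it is therefore NP-hard to distinguish

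$$\text{YES: }\ \tau(H)\le\kappa \qquad\text{from}\qquad \text{NO: }\ \tau(H)\ge\kappa+\gamma N .$$

### 3.2 Reduction from Vertex Cover to Labeled DAGs

The letters are the vertices of $H$. Let the word $A_i$ list $V_i$, and put $A=A_1\cdots A_c$. Let $D_H$ be the disjoint union of the following paths:

- the *backbone* $A^c$, consisting of $c$ consecutive copies of $A$;
- for each edge $\{u_1,\dots,u_c\}$ with $u_i\in V_i$, the *edge word* $A_1\langle u_1\rangle\cdots A_c\langle u_c\rangle$.

An edge word has $c$ doubled letters. Moving on to the next copy of $A$ absorbs one of them, but this can be done only $c-1$ times. The remaining one must be paid for by the cover.

**Lemma 3.2.**

**Part 1:** *$D_H$ is $(cN+\tau(H))$-easy.*

**Part 2:** *If $D_H$ embeds in a word $z$ with $\ell$ letters and $m$ wildcards, then $\tau(H)\le\ell-cN+(2c^2+2)m$.*

*Proof of Part 1 (cover → word).* Let $S$ be a minimum cover. For each $i$, double the letters of $S\cap V_i$ in the $i$-th copy of $A$ in $A^c$. The resulting word has length $cN+|S|$, and the backbone embeds in it.

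Given an edge, choose $i$ with $u_i\in S$. Cut its edge word between the two copies of $u_j$, for every $j\ne i$. Of the $c$ pieces, only the $i$-th has a doubled letter, namely $u_i$. So the $j$-th piece embeds in the $j$-th modified copy of $A$, for every $j$. ∎

*Proof of Part 2 (word → cover).* Fix an embedding. Call a vertex *spoiled* if one of its backbone occurrences lands on a wildcard, or if it occurs in $z$ outside the image of the backbone. At most $m$ vertices are of the first kind. The backbone occupies at least $cN-m$ letters of $z$, so at most $\ell-cN+m$ are of the second kind.

Erase the spoiled vertices from $z$ and from all the paths, keeping the same names for the shortened words. Now $z$ is exactly $A^c$ with $m$ wildcards inserted. Let $z_{ij}$ be its subsequence formed by all the wildcards and the letters of $A_i$ in the $j$-th copy of $A$. Call an unspoiled vertex $u\in V_i$ *helped* if $A_i\langle u\rangle$ embeds in $z_{ij}$ for some $j$. By Lemma 2.3, at most $2c^2m$ vertices are helped.

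Consider an edge with no spoiled vertex. The letters of $z$ used by its edge word pass from one copy of $A$ to a later one at most $c-1$ times. Hence one of its $c$ blocks $A_i\langle u_i\rangle$ uses letters from at most one copy, and then $u_i$ is helped. The spoiled and helped vertices therefore form a cover of the claimed size. ∎

Fix a constant $\varepsilon>0$ such that $1/\varepsilon$ is an integer and $(2c^2+3)(c+1)\varepsilon\le\gamma$. Put $L=cN+\kappa$, so that $L\le(c+1)N$.

**Corollary 3.3.** *For $k\ge1$, the $k$-fold product $D_H^k$ is $L^k$-easy in the YES case and $\big((1+\varepsilon)^kL^k,\ \varepsilon^kL^k\big)$-hard in the NO case.*

*Proof.* By Lemma 2.2, it suffices to treat $k=1$. The YES case is Part 1 of Lemma 3.2. If $D_H$ embeds in a word with fewer than $(1+\varepsilon)L$ letters and fewer than $\varepsilon L$ wildcards, Part 2 gives
$$\tau(H)<\kappa+(2c^2+3)\varepsilon L\le\kappa+\gamma N,$$
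which excludes the NO case. ∎

### 3.3 Reduction from Labeled DAGs to Resource Scheduling

Let $D$ be a labeled DAG, and number its labels $1,\dots,M$, where $M\le|D|$. Given an integer $h\ge2$, we construct an instance $\mathrm{RS}(D,h)$.

**Jobs.** Each node becomes a *bundle* of $h$ independent chains. For $j=1,\dots,h$, chain $j$ is a sequence of $2^{h-j}$ pairs. Each pair is a *fat* job of length $0$ followed by a *skinny* job of length $2^j$. For each edge $(u,v)$, all jobs in the bundle of $u$ precede all jobs in the bundle of $v$. Every chain has total length $2^h$, and
$$t_{\max}=2^h,\qquad n=2(2^h-1)|D|.$$

**Requirements.** Jobs inherit the label of their node. The budget is $R=n^{M+1}$. A skinny job with label $a$ requires $n^a$, and a fat job with label $a$ requires $R-n^{a+1}+1$. These numbers have $O(n\log n)$ bits.

A fat job with label $a$ leaves $n^{a+1}-1$ units free. This has two consequences.

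- **(F1)** It fits together with all the skinny jobs with label $a$.
- **(F2)** It cannot be executed strictly between the start and end of a skinny job with a larger label.

**Lemma 3.4.**

**Part 1:** *If $D$ is $L$-easy, then $\mathrm{RS}(D,h)$ has a schedule of makespan at most $2^hL$.*

**Part 2:** *If $D$ is $(\ell,m)$-hard, then every schedule has makespan at least $2^{h-1}\min\{\ell,(h-1)m\}$.*

*Proof of Part 1 (word → schedule).* Use one phase of length $2^h$ for each position of the word. During that phase, run all chains of all nodes mapped to the position, in parallel and without idling. These nodes have the same label, so (F1) gives feasibility. ∎

*Proof of Part 2 (schedule → word).* Round all start times down to integers. This does not increase the makespan. It preserves the precedence constraints and (F2), which are the only properties we use. Let $T$ be the resulting makespan.

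Put $U=2^{h-1}$. Divide time into unit *slots*, and group them into consecutive *windows* of $(h-1)U$ slots. The *span* of a node is the interval from the first start to the last completion in its bundle.

Fix a window. Let $a_1<\dots<a_p$ be the distinct labels of the nodes whose spans lie in it. For a slot $[t,t+1]$ of this window, find the least $j\le\min\{p,h\}$ such that

$$\text{some fat job with label at most } a_j \text{ is executed in } (t-2^j,\,t]. \tag{1}$$

Call $a_j$ the *owner* of the slot. If there is no such $j$, the slot has no owner.

**Claim.** *If a node has label $a_j$ with $j\le h$, and its span lies in the window, then $a_j$ owns at least $U$ slots of that span.*

To prove this, take a pair in chain $j$ of the node. Say its fat job is executed at time $f_0$ and its skinny job starts at time $s$. Let $f$ be the last time in $[f_0,s]$ at which a fat job with label at most $a_j$ is executed. By the choice of $f$ and by (F2), no fat job with label less than $a_j$ is executed in $(f,s+2^j)$.

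Now let $t$ be an integer with $f+2^{j-1}\le t<f+2^j$. Condition (1) holds for $j$, as witnessed at time $f$. It fails for each $i<j$, because $(t-2^i,t]\subseteq(f,s+2^j)$. So $a_j$ owns these $2^{j-1}$ slots, all of which lie in $[f_0,s+2^j]$. The $2^{h-j}$ pairs of the chain give non-overlapping intervals of this form, and the claim follows.

The claim forces $p<h$, since otherwise $a_1,\dots,a_h$ would own at least $hU$ slots of the window. It therefore applies to every node whose span lies in a window.

Form a word $z$ by listing the owners of the slots of $[0,T]$ in order, with a wildcard at each boundary between two windows. It has at most $T$ letters and at most $T/((h-1)U)$ wildcards. Let $I_v$ be the part of $z$ arising from the interior of the span of $v$. These intervals respect the edges of $D$. If the span lies in a window, then $I_v$ has at least $U$ copies of the label of $v$. Otherwise $I_v$ has a wildcard. Lemma 2.1, with $\ell'=U$ and $m'=1$, gives $T\ge U\ell$ or $T\ge(h-1)Um$. ∎

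**Choosing the parameters.** Put
$$q=1+1/\varepsilon,\qquad \alpha=\frac{\log(1+\varepsilon)}{\log q}\in(0,1].$$

**Corollary 3.5.** *Let $k\ge1$ and $h=q^k+1$. The optimal makespan of $\mathrm{RS}(D_H^k,h)$ is at most $2^hL^k$ in the YES case, and at least $\frac14h^\alpha\cdot2^hL^k$ in the NO case.*

*Proof.* Combine Corollary 3.3 with Lemma 3.4, using
$$(h-1)\varepsilon^k=(1+\varepsilon)^k=(h-1)^\alpha\ge h^\alpha/2. \qquad ∎$$

**Proof of Theorem 1.1.** Suppose a polynomial-time algorithm has ratio $o((\log t_{\max})^\alpha)$. The instances of Corollary 3.5 have $\log t_{\max}=h$. We can therefore fix a constant $k$ for which the ratio on them is less than $h^\alpha/4$. For this $k$, the instance is built in polynomial time, and the algorithm separates the YES case from the NO case. Hence P = NP. ∎

### 3.4 Lower Bound in Terms of the Number of Jobs

We use the same instances and let $k$ grow.

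**Proof of Theorem 1.2.** Let $\sigma=|D_H|$, which is polynomial in the size of $G$ and may be assumed large. Take the least $k$ with $q^k\ge\log\sigma\,\log\log\sigma$. Then $k=O(\log\log\sigma)$ and $h=\Theta(\log\sigma\,\log\log\sigma)$. Since $n=2(2^h-1)\sigma^k$, we have $\log n=\Theta(h)$.

A ratio of $o((\log n)^\alpha)$ is thus less than $h^\alpha/4$ for all large $\sigma$, and it separates the two cases of Corollary 3.5. Building the instance and running the algorithm take time $n^{O(1)}=\sigma^{O(\log\log\sigma)}$. ∎

**Remark 3.6 (Positive lengths).** Multiply all skinny lengths by $n$, and give the fat jobs length $1$. An optimum $T$ becomes an optimum between $nT$ and $nT+n$. For the upper bound, scale a schedule and insert one time unit for each fat job. For the lower bound, shrink each fat job to its starting instant and scale back.

The gap is at most halved, and $t_{\max}$ becomes $n2^h$. In the proof of Theorem 1.2, we then still have $\log t_{\max}=\Theta(h)$. So, under the hypothesis of that theorem, both lower bounds hold for strictly positive integer lengths. The proof of Theorem 1.1 under P ≠ NP, like the one in [6], uses zero-length jobs to keep $t_{\max}$ constant.

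## 4 Conclusions and Open Problems

Storing letters in resource levels removes the need for hardness over a small alphabet. Both inapproximability theorems then follow from vertex cover by elementary counting.

Our exponent $\alpha$ is small, and the argument does not decide whether the logarithmic upper bounds are tight. Our instances also use many different requirements, written in binary, whereas those of [6] use only two. It would be interesting to find an equally short proof with two requirements, and to prove Theorem 1.2 assuming only P ≠ NP.
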